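\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathfrak H}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\sE}{\mathsf E}
\newcommand{\dm}{\diamond}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\rm TV}}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{\textbf{Convergence towards the second Wiener chaos:\\ a spectral approach}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
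We characterize convergence in distribution towards an arbitrary element of the first two Wiener chaoses, including targets of infinite rank such as the Rosenblatt law. The criterion involves a Hankel operator and a trilinear form built from the chaotic kernels, and contains no conditional expectation. It is necessary and sufficient for all sequences of smooth functionals of minimal exponential type, and it fails to be necessary at every positive type. On a finite sum of chaoses it yields a linear bound in total variation for every target of infinite rank. We also prove that no polynomial criterion can be valid for all smooth functionals. These results extend a theorem of Azmoodeh, Peccati and Poly and address the problem raised in their paper.
\end{abstract}

\noindent{\bf Keywords}: Wiener chaos, Malliavin calculus, Wick product, Hankel operator, Rosenblatt distribution, noncentral limit theorems.

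\noindent{\bf MSC 2020}: 60F05; 60G15; 60H07.

\section{Introduction}

This paper gives a criterion, written in terms of chaotic kernels alone, for a sequence of smooth functionals of a Gaussian field to converge in law to a prescribed element of the second Wiener chaos. Finding such a criterion was put forward as an open problem by Azmoodeh, Peccati and Poly \cite{APP}. They treated finite combinations of chi-squared variables, and singled out the Rosenblatt distribution as a target beyond the reach of their method.

\subsection{Overview}

Notation is collected in Section \ref{s:prelim}. We write $C_q$ for the $q$th Wiener chaos and $\cP_M=C_1\oplus\dots\oplus C_M$. On a fixed chaos, convergence to a Gaussian or Gamma law is characterized by $L^2$ conditions on the Malliavin derivative, or equivalently by contractions \cite{NuPe,NO,NPgamma}. For more general targets the reference result is the following. It involves the operators $\Gamma_0(F)=F$ and $\Gamma_r(F)=\ip{DF,-DL^{-1}\Gamma_{r-1}(F)}_\HH$.

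\begin{thm}[See \cite{APP,Krein}]\label{t:old}
Let $F_\infty=\sum_{i=1}^k\alpha_i(N_i^2-1)$, with $N_i$ independent standard Gaussian variables and $\alpha_i$ distinct and non-zero. Let $P(x)=x\prod_i(x-\alpha_i)$, let $F_n\in\cP_M$, and set
\[
\mathcal R_n=\sum_{r=1}^{k+1}\frac{P^{(r)}(0)}{r!\,2^{r-1}}\big(\Gamma_{r-1}(F_n)-E\Gamma_{r-1}(F_n)\big).
\]
Then $F_n\to F_\infty$ in law, or equivalently in total variation, if and only if the cumulants of orders $2,\dots,k+1$ converge to those of $F_\infty$ and $E[\mathcal R_n\,|\,F_n]\to0$ in $L^1$.
\end{thm}

In \cite{APP}, sufficiency is proved with $L^2$ in place of $L^1$. Krein \cite{Krein} closed this gap and allowed all targets of finite rank in $\cP_2$. Three restrictions remain.

\begin{itemize}
\item[(a)] The target has finite rank. Otherwise there is no polynomial $P$.
\item[(b)] The conditional expectation cannot in general be computed from the kernels. It cannot be deleted either, whatever the $\alpha_i$ (Example \ref{ex:cond}).
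\item[(c)] The degree of $F_n$ is bounded.
\end{itemize}

We deal with all three. Let $\dm$ be the Wick product. To a centered functional $F$ we attach a self-adjoint operator $A_F$, acting on centered random variables, and a number $\theta(F)$:
\[
\ip{A_FU,V}=\tfrac12E[F\,(U\dm V)],\qquad
\theta(F)=\sup_{\|U\|,\|V\|,\|Y\|\le1}E[F\,(U\dm V\dm Y)].
\]
For a double integral, $A_F$ is the usual Hilbert--Schmidt operator and $\theta(F)=0$. We say that $(F_n)$ has \emph{minimal exponential type} if
\begin{equation}\label{E}
\lim_{m\to\infty}\ \sup_n\big(E\|D^mF_n\|^2_{\HH^{\otimes m}}\big)^{1/m}=0.\tag{E}
\end{equation}
This holds for every sequence in $\cP_M$, and it allows infinite chaotic expansions. Our main result, Theorem \ref{t:main}, implies the following: \emph{under \eqref{E}, for any non-zero $F_\infty\in C_2$, one has $F_n\to F_\infty$ in law, or in total variation, if and only if the variances converge, the eigenvalues of $A_{F_n}$ converge to those of $A_{F_\infty}$, and $\theta(F_n)\to0$.} The theorem also covers every non-zero target in $\cP_2$. It comes with three complements.

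\begin{itemize}
\item[--] On $\cP_M$, for targets of infinite rank, the total variation distance is bounded linearly by the defect in the criterion (Theorem \ref{t:rate}).
\item[--] The condition $\theta(F_n)\to0$ means that certain double contractions vanish. For targets of finite rank in $C_2$, the whole criterion reduces to finitely many polynomial conditions on the kernels (Corollary \ref{c:finite}).
\item[--] The limit $0$ in \eqref{E} cannot be replaced by any positive number. On the space of all smooth functionals, no polynomial criterion exists, for any target (Theorem \ref{t:no}).
\end{itemize}

The following earlier work is closest to ours. For $F_n\in C_2$, convergence was studied by Nourdin and Poly \cite{NP2}, and a linear total variation bound in terms of the distance between kernels is due to Zintout \cite{Zintout}. Rates for targets of finite rank appear in \cite{AMPS}. Criteria of a different nature, based on conditional expectations or non-local Stein operators, are developed in \cite{KT,AH}.

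Herry, Malicet and Poly \cite{HMP} proved that the laws of Gaussian polynomials of bounded degree form a closed set. Assaad \cite{Assaad} and Jones \cite{Jones} represent the limits as polynomials in graded Gaussian variables, and Assaad deduces that a limit from a fixed chaos having an exponential moment is quadratic. These theorems describe the possible limits in bounded degree. We do not use them, but Lemmas \ref{l:gauss} and \ref{l:extract} are variants of arguments found in these works and in \cite{DS}.

Finally, $A_F$ is a Hankel operator on Fock space in the sense of \cite{JPR}, and $\theta$ gathers the three-block norms of Lata{\l}a \cite{Latala}. In bounded degree, the necessity of $\theta(F_n)\to0$ can also be read from the moment estimates of \cite{Latala,AW}. The study of entire maps preserving normality goes back to Linnik and \`Eidlin \cite{LE}.

\begin{rmk}
We do not obtain a lower bound on the distance in terms of the defect, nor a total variation rate for targets of small rank. We also leave open whether some other polynomial criterion holds for functionals of finite positive type.
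\end{rmk}

\subsection{Plan}

Section \ref{s:prelim} introduces the tools. Section \ref{s:main} proves the criterion and the rates. Section \ref{s:ex} treats targets of finite rank and gives the counterexamples. Two regularity lemmas are proved in the Appendix.

\section{Elements of Gaussian analysis}\label{s:prelim}

Standard facts are taken from \cite{NPbook}. The letter $K$ denotes constants that may change from line to line.

\subsection{Chaoses and Wick products}

We fix an isonormal process over an infinite-dimensional real separable Hilbert space $\HH$. We write $I_q$ for multiple integrals, $J_q$ for the projection on $C_q$, and $H_q$ for the monic Hermite polynomials. The inner product and norm of $L^2(\Omega)$ are $\ip{\cdot,\cdot}$ and $\|\cdot\|$, and $L^2_0$ is the subspace of centered variables. We set $\cP=\bigcup_M\cP_M$ and $F^{(M)}=\sum_{q\le M}J_qF$.

A \emph{polynomial of degree at most $M$} is an element of $\R\oplus\cP_M$. By hypercontractivity, all $L^p$ and Sobolev norms are equivalent on such polynomials, also in the Hilbert-valued case. We use this without comment.

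The Wick product is the bilinear, commutative and associative operation defined by $I_p(f)\dm I_q(g)=I_{p+q}(f\widetilde\otimes g)$. If $U_i\in C_{q_i}$ and $q=\sum q_i$, then $\|U_1\dm\cdots\dm U_d\|^2\le\frac{q!}{q_1!\cdots q_d!}\prod\|U_i\|^2$. The Cauchy--Schwarz inequality and the multinomial formula then give, for $U_i\in\cP$,
\begin{equation}\label{e:wick}
|\ip{F,U_1\dm\cdots\dm U_d}|\le\Big(\sum_qd^q\|J_qF\|^2\Big)^{1/2}\prod_i\|U_i\|.
\end{equation}
We put $\|F\|_*^2=\sum_q3^q\|J_qF\|^2$.

\subsection{Malliavin operators}

The symbols $D$, $\delta$, $L$, $L^{-1}$ and $\D^\infty$ have their usual meaning. Recall that
\begin{equation}\label{e:Dm}
E\|D^mF\|^2_{\HH^{\otimes m}}=\sum_{q\ge m}\frac{q!}{(q-m)!}\|J_qF\|^2 .
\end{equation}
For $U=\sum_rI_r(u_r)\in\cP$ and $G\in\D^\infty$, set $\partial_UG=\ip{DG,-DL^{-1}U}_\HH$. Integration by parts gives
\begin{equation}\label{e:ibp}
E[UG]=E[\partial_UG]=\sum_rE\ip{u_r,D^rG}_{\HH^{\otimes r}}.
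\end{equation}

For a polynomial $G$, we collect all the derivatives into a random element of $\cP$:
\[
\nabla G(\omega)=\sum_{r\ge1}\frac1{r!}I_r\big(D^rG(\omega)\big).
\]
Wick products and inner products involving such random elements are computed for fixed $\omega$. For example, $\ip{U,\nabla G}$ is the random variable $\sum_r\ip{u_r,D^rG}_{\HH^{\otimes r}}$.

Let $F,G$ be polynomials, $z\in i\R$ and $\bX=\nabla F$. By the Leibniz and chain rules, the formal series $\sum_{r\ge0}I_r(D^r(Ge^{zF})(\omega))/r!$ equals $e^{zF(\omega)}\big(G(\omega)+\nabla G(\omega)\big)\dm\sum_mz^m\bX(\omega)^{\dm m}/m!$. Hence \eqref{e:ibp} gives
\begin{equation}\label{e:master}
E[UGe^{zF}]=\sum_{m\ge0}\frac{z^m}{m!}E\Big[e^{zF}\Big(G\ip{U,\bX^{\dm m}}+\ip{U,\nabla G\dm\bX^{\dm m}}\Big)\Big].
\end{equation}
The sum is finite, $\bX^{\dm0}=1$, and complex coefficients are handled by linearity.

\subsection{The Hankel operator of a functional}

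\begin{definition}
Let $F\in L^2_0$ with $\|F\|_*<\infty$.
\begin{enumerate}
\item $A_F$ is the self-adjoint operator on $L^2_0$ such that $\ip{A_FU,V}=\frac12\ip{F,U\dm V}$ for $U,V\in\cP$.
\item $\lambda_1(F)\ge\lambda_2(F)\ge\cdots$ are its positive eigenvalues and $\lambda_{-1}(F)\le\lambda_{-2}(F)\le\cdots$ its negative ones. Both lists count multiplicities and are completed by zeros.
\item $\mu_F$ is the spectral measure of $A_F$ at the vector $F$, so that $\int g\,d\mu_F=\ip{F,g(A_F)F}$. Its mass is $\|F\|^2$.
\item $\theta_d(F)$ is the supremum of $|\ip{F,U_1\dm\cdots\dm U_d}|$ over unit vectors $U_i\in\cP$, and $\theta=\theta_3$.
\end{enumerate}
\end{definition}

If $F=\sum_qI_q(f_q)$, then explicitly
\begin{equation}\label{e:A}
A_FI_r(u)=\frac12\sum_{q>r}\frac{q!}{(q-r)!}I_{q-r}(f_q\otimes_ru),\qquad
\|A_F\|_{\rm HS}^2=\frac14\sum_{q\ge1}(2^q-2)\|J_qF\|^2 .
\end{equation}
Thus $A_F$ is Hilbert--Schmidt, and its range lies in $\cP_{M-1}$ when $F\in\cP_M$. If $F$ belongs to a single chaos, then $A_FF=0$ and $\mu_F=\|F\|^2\delta_0$.

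Each $\theta_d$ is a seminorm. We have $\theta_1(F)=\|F\|$, $\theta_2(F)=2\|A_F\|_{\rm op}$, and $\theta(F)\le\|F\|_*$ by \eqref{e:wick}. Splitting the $U_i$ into chaotic components gives $\theta_d(J_qF)\le q^d\theta_d(F)$. In particular, $\theta(F)=0$ if and only if $F\in\cP_2$. Finally, for $F,U\in\cP$,
\begin{equation}\label{e:two}
\ip{U,\nabla F}=\ip{U,F}+2A_FU,\qquad\theta_2(2A_FU)\le\theta(F)\|U\|.
\end{equation}
The first relation follows from \eqref{e:A}, and the second from $\ip{2A_FU,V\dm Y}=\ip{F,U\dm V\dm Y}$.

\subsection{The first two chaoses}

From now on, $F_\infty$ is a non-zero element of $\cP_2$. It can be written as
\[
F_\infty=\sigma N_0+\sum_{j\ge1}\big(\alpha_j(N_j^2-1)+b_jN_j\big),
\]
with $N_j\in C_1$ independent standard Gaussian variables and $(\alpha_j),(b_j)\in\ell^2$. The non-zero eigenvalues of $A_{F_\infty}$ are the non-zero $\alpha_j$, and their number is the \emph{rank} of $F_\infty$. Moreover, $\mu_{F_\infty}=(\sigma^2+2\sum\alpha_j^2)\delta_0+\sum b_j^2\delta_{\alpha_j}$.

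The variable $F_\infty$ has a density, and $Ee^{c|F_\infty|}<\infty$ for some $c>0$. Its characteristic function $\phi_\infty$ satisfies
\begin{equation}\label{e:mod}
|\phi_\infty(t)|=e^{-\sigma^2t^2/2}\prod_j(1+4t^2\alpha_j^2)^{-1/4}\exp\Big(-\frac{b_j^2t^2}{2(1+4t^2\alpha_j^2)}\Big).
\end{equation}
In particular $\phi_\infty$ never vanishes, and each factor is non-increasing in $|t|$.

\section{Main results}\label{s:main}

\subsection{An approximate differential equation}

For $z\in i\R$ and $x\in\R$, put $r_z(x)=(1-2zx)^{-1}$, so that $|r_z(x)|\le1$. Given a finite measure $\mu$ and a real square-summable sequence $\lambda$, define
\[
\Psi_{\mu,\lambda}(z)=\frac z2\int(r_z+r_z^2)\,d\mu+4z^2\sum_j\lambda_j^3r_z(\lambda_j),\qquad\Psi_F=\Psi_{\mu_F,\lambda(F)}.
\]
Let $d_{\rm BL}(\mu,\mu')$ be the supremum of $|\int g\,d\mu-\int g\,d\mu'|$ over $1$-Lipschitz functions bounded by $1$. Since $|r_z'|\le2|z|$ and $|(x^3r_z(x))'|\le4x^2$, we have
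\begin{equation}\label{e:lip}
|\Psi_{\mu,\lambda}(z)-\Psi_{\mu',\lambda'}(z)|\le K(1+|z|)^2\Big(d_{\rm BL}(\mu,\mu')+\|\lambda-\lambda'\|_\infty\sum_j(\lambda_j^2+\lambda_j'^2)\Big).
\end{equation}
The next lemma says that, up to an error of order $\theta(F)$, the characteristic function of $F$ solves a first-order equation determined by $\mu_F$ and $\lambda(F)$.

\begin{lemma}\label{l:ode}
Let $F\in\cP_M$ with $\|F\|\le\Lambda$, and let $z\in i\R$. Then
\[
E[Fe^{zF}]=\Psi_F(z)E[e^{zF}]+E[R_ze^{zF}],
\]
where $R_z$ is a complex polynomial of degree at most $M^2$ and $\|R_z\|\le K\theta(F)(1+|z|)^{M+2}$. The constant depends only on $M$ and $\Lambda$.
\end{lemma}

\begin{proof}
Write $\sE[G]=E[Ge^{zF}]$, $\bX=\nabla F$ and $\bY_p=\sum_{m=p}^Mz^m\bX^{\dm m}/m!$. Let $\ell_j$ be the non-zero eigenvalues of $2A_F$, with orthonormal eigenvectors $U_j\in\cP_M$. Set $c_j=\ip{F,U_j}$ and $r_j=(1-z\ell_j)^{-1}$. Then $\sum(c_j^2+\ell_j^2)\le K$, and \eqref{e:two} gives
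\begin{gather*}
X_j:=\ip{U_j,\bX}=c_j+\ell_jU_j,\qquad\theta_2(U_j)\le\theta(F)/|\ell_j|,\\
\ip{F,\bX}=\mu_F(\{0\})+\sum_jc_jX_j,\qquad\ip{F,\bX^{\dm2}}=\sum_j\ell_jX_j^2 .
\end{gather*}
These series converge absolutely in $L^2$. We also have $\ip{\ell_jU_j,Y}=\ip{F,U_j\dm Y}$ for all $Y\in\cP$.

We apply \eqref{e:master} three times. The choice $(U,G)=(F,1)$ gives
\begin{equation}\label{e:1}
\sE[F]=z\mu_F(\{0\})\sE[1]+z\sum_jc_j\sE[X_j]+\frac{z^2}2\sum_j\ell_j\sE[X_j^2]+\sE\ip{F,\bY_3}.
\end{equation}
The choice $(U,G)=(\ell_jU_j,1)$ gives $\sE[\ell_jU_j]=z\ell_j\sE[X_j]+\sE\ip{F,U_j\dm\bY_2}$, that is,
\begin{equation}\label{e:2}
\sE[X_j]=r_j\big(c_j\sE[1]+\sE\ip{F,U_j\dm\bY_2}\big).
\end{equation}
Finally, take $(U,G)=(\ell_jU_j,X_j)$. Since $\nabla X_j=\ell_j\nabla U_j$ and $\ip{U_j,\nabla U_j}=1+2A_{U_j}U_j$, we obtain $\sE[\ell_jU_jX_j]=z\ell_j\sE[X_j^2]+\ell_j^2\sE[1]+\sE[S_j]$, where
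\[
S_j=X_j\ip{F,U_j\dm\bY_2}+2\ell_j^2A_{U_j}U_j+\ell_j\ip{F,U_j\dm\nabla U_j\dm\bY_1}.
\]
Therefore
\begin{equation}\label{e:3}
\sE[X_j^2]=r_j\big(c_j\sE[X_j]+\ell_j^2\sE[1]+\sE[S_j]\big).
\end{equation}
Insert \eqref{e:3} and then \eqref{e:2} into \eqref{e:1}, and put $w_j=zr_j+\frac{z^2}2\ell_jr_j^2=\frac z2(r_j+r_j^2)$. The coefficient of $\sE[1]$ is $\Psi_F(z)$, and the other terms add up to $\sE[R_z]$, with
\[
R_z=\ip{F,\bY_3}+\Big\langle F,\Big(\sum_jw_jc_jU_j\Big)\dm\bY_2\Big\rangle+\frac{z^2}2\sum_j\ell_jr_jS_j .
\]

In each bracket of $R_z$ and $S_j$, $F$ is paired with Wick products of at least three elements of $\cP_M$. Such a pairing vanishes if there are more than $M$ factors. Otherwise it is bounded by $K\theta(F)$ times the product of the norms of the factors. The random norms of $\bX$ and $\nabla U_j$ have moments of all orders bounded by constants. Hence
\[
\|S_j\|\le K(|c_j|+|\ell_j|)\,\theta(F)(1+|z|)^M .
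\]
We conclude by using $\sum|\ell_j|(|c_j|+|\ell_j|)\le K$ and $\|\sum w_jc_jU_j\|\le\Lambda|z|$. The bound on the degree holds because $\bX$, $X_j$ and $\nabla U_j$ have degree at most $M-1$ in $\omega$.
\end{proof}

Since $\theta(F_\infty)=0$, the lemma gives in particular
\begin{equation}\label{e:target}
\phi_\infty'(t)=i\Psi_{F_\infty}(it)\phi_\infty(t).
\end{equation}

\subsection{Asymptotically Gaussian directions}

\begin{lemma}\label{l:gauss}
If $U\in\cP_M$ and $G$ is a polynomial of degree at most $M$, then
\begin{equation}\label{e:gauss}
\|\partial_UG-\ip{U,\nabla G}\|+\|UG-U\dm G-\partial_UG\|\le K\theta_2(U)\|G\|,
\end{equation}
with $K$ depending only on $M$. Consequently, if $(V_n)$ is bounded in $\cP_M$ and $\theta_2(V_n)\to0$, then $Ee^{itV_n}-e^{-t^2\|V_n\|^2/2}\to0$ for all $t$. If moreover $\|V_n\|=1$, then $H_m(V_n)-V_n^{\dm m}\to0$ in $L^2$ for every $m$.
\end{lemma}

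\begin{proof}
By linearity, take $U=I_p(u)$ and $G=I_q(g)$. Put $T_r=r!\binom pr\binom qrI_{p+q-2r}(u\widetilde\otimes_rg)$, with $T_r=0$ for $r>q$. The product formula gives
\[
UG=\sum_{r=0}^pT_r,\qquad\partial_UG=\sum_{r=0}^p\frac rp\,T_r,\qquad U\dm G=T_0,\qquad\ip{U,\nabla G}=T_p .
\]
For $0<r<p$, the norm of $u$ as an operator from $\HH^{\otimes r}$ to $\HH^{\otimes(p-r)}$ is at most $\theta_2(U)$. Hence $\|u\otimes_rg\|\le\theta_2(U)\|g\|$, and \eqref{e:gauss} follows.

By \eqref{e:gauss} and \eqref{e:two},
\begin{equation}\label{e:VV}
\big\|\partial_UU-\|U\|^2\big\|\le K\theta_2(U)\|U\|.
\end{equation}
The claim on characteristic functions follows from $\frac d{dt}Ee^{itV_n}=-tE[e^{itV_n}\partial_{V_n}V_n]$. If $\|V_n\|=1$, then $\partial_{V_n}H_m(V_n)=H_m'(V_n)+o(1)$ in $L^2$. By \eqref{e:gauss},
\[
H_{m+1}(V_n)=V_nH_m(V_n)-H_m'(V_n)=V_n\dm H_m(V_n)+o(1),
\]
and the last claim follows by induction.
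\end{proof}

\begin{lemma}\label{l:extract}
Let $(F_n)$ be bounded in $L^2_0$, and suppose that $\limsup_n\theta_{d_0}(J_qF_n)>0$ for some $q,d_0\ge1$. Then there exist $d\ge d_0$ and, along a subsequence, unit vectors $V_n\in\cP_q$ such that
\[
\theta_2(V_n)\to0\qquad\text{and}\qquad\inf_n|\ip{F_n,V_n^{\dm d}}|>0 .
\]
\end{lemma}

\begin{proof}
Let $d\le q$ be the largest integer with $\limsup_n\theta_d(J_qF_n)>0$. Along a subsequence, there are $c>0$, positive integers $q_1+\dots+q_d=q$ and unit vectors $U_{n,i}\in C_{q_i}$ such that $\ip{F_n,U_{n,1}\dm\cdots\dm U_{n,d}}\ge c$.

For $i=1,\dots,d$ in turn, replace $U_{n,i}$ by the unit vector of $C_{q_i}$ that maximizes this expression while the other factors are frozen. The lower bound $c$ is preserved. If $\Pi_n$ is the Wick product of the frozen factors, the new vector satisfies
\[
\ip{J_qF_n,Y\dm\Pi_n}=a_n\ip{U_{n,i},Y}\quad\text{for all }Y\in\cP,\qquad\text{with }a_n\ge c .
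\]
Taking $Y=Y_1\dm Y_2$ gives $\theta_2(U_{n,i})\le\theta_{d+1}(J_qF_n)/c\to0$.

By polarization, some signed sum $V_n=\sum_i\pm U_{n,i}$ satisfies $|\ip{F_n,V_n^{\dm d}}|\ge c$. This forces $\|V_n\|$ to stay away from $0$. Since also $\|V_n\|\le d$, it remains to normalize.
\end{proof}

\subsection{A spectral criterion}

\begin{thm}\label{t:main}
Let $F_\infty$ be any non-zero element of $C_1\oplus C_2$, and let $(F_n)$ be a sequence of centered elements of $\D^\infty$ satisfying \eqref{E}. The following are equivalent, as $n\to\infty$:
\begin{description}
\item[(i)] $F_n\to F_\infty$ in law;
\item[(ii)] $\TV(F_n,F_\infty)\to0$;
\item[(iii)] the following three relations hold:
\begin{enumerate}
\item $\mu_{F_n}\to\mu_{F_\infty}$ weakly;
\item $\lambda_j(F_n)\to\lambda_j(F_\infty)$ for every $j$;
\item $\theta(F_n)\to0$.
\end{enumerate}
\end{description}
If $F_\infty\in C_2$, relation 1 may be replaced by $E[F_n^2]\to E[F_\infty^2]$. Moreover, {\bf (iii)} implies {\bf (i)} and {\bf (ii)} when \eqref{E} is replaced by
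\begin{equation}\label{B}
\sup_n\sum_q4^q\|J_qF_n\|^2<\infty.\tag{B}
\end{equation}
\end{thm}

\begin{proof}
By \eqref{e:Dm}, condition \eqref{E} gives $\sup_n\sum_{q>M}4^q\|J_qF_n\|^2<\infty$ for some $M$. Hence \eqref{E} implies \eqref{B} as soon as $(F_n^{(M)})$ is bounded in $L^2$. This is clear if the variances converge, in particular under {\bf (iii)}. Under {\bf (i)}, $(F_n^{(M)})$ is tight, and a tight sequence of polynomials of bounded degree is bounded in $L^2$ by the Paley--Zygmund inequality. We may therefore assume \eqref{B} throughout. It implies
\begin{equation}\label{e:tail}
\lim_{M\to\infty}\sup_n\|F_n-F_n^{(M)}\|_*=0 .
\end{equation}
Condition \eqref{E} is used again only in Step 1.

\medskip\noindent\underline{Step 1: {\bf (i)} implies $\theta(F_n)\to0$.}
Suppose not. By \eqref{e:tail}, $\limsup_n\theta(J_qF_n)>0$ for some $q$. Take $d\ge3$ and $V_n$ from Lemma \ref{l:extract}. Along a further subsequence, $(F_n,V_n)$ converges in law to a pair $(Z,N)$. Here $Z$ has the law of $F_\infty$, and $N$ is standard Gaussian by Lemma \ref{l:gauss}. By uniform integrability and the same lemma,
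\[
a_m:=E[ZH_m(N)]=\lim_n\ip{F_n,V_n^{\dm m}},\qquad\lim_n\|V_n^{\dm m}\|^2=m! .
\]
In particular $a_d\ne0$. Since $V_n^{\dm m}$ is orthogonal to the chaoses of order less than $m$, \eqref{e:Dm} gives
\[
a_m^2\le m!\sup_n\sum_{p\ge m}\|J_pF_n\|^2\le\sup_nE\|D^mF_n\|^2_{\HH^{\otimes m}} .
\]
By \eqref{E}, the function $u(s)=\sum_ma_ms^m/m!$ is therefore entire, and $u(s)=O(e^{\eps|s|})$ on $\mathbb C$ for every $\eps>0$.

For real $s$ we have $u(s)=E[Z\rho_s]$, where $\rho_s=e^{sN-s^2/2}$. Jensen's inequality for the probability $\rho_s\,d\PP$ gives
\[
c|u(s)|\le\log Ee^{c|Z|}+E[\rho_s\log\rho_s]=\log Ee^{c|F_\infty|}+s^2/2,
\]
which is finite for small $c>0$. Hence $v(s)=(u(s)-a_0-a_1s)/s^2$ is entire, of exponential type zero, and bounded on $\R$. Bernstein's inequality \cite[Chapter 11]{Boas} states that an entire function of exponential type at most $\eps$ which is bounded on $\R$ satisfies $\sup_\R|v'|\le\eps\sup_\R|v|$. Thus $v$ is constant, and $a_m=0$ for all $m\ge3$. This contradicts $a_d\neq0$.

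\medskip\noindent\underline{Step 2: limit points when $\theta(F_n)\to0$.}
By \eqref{e:A}, $\sum_j\lambda_j(F_n)^2\le K$, so $|\lambda_j(F_n)|\le K|j|^{-1/2}$. The measures $\mu_{F_n}$ have bounded masses and lie in a fixed compact set. Every subsequence thus has a further subsequence along which
\[
F_n\to Z\text{ in law},\qquad\mu_{F_n}\to\mu\text{ weakly},\qquad\lambda(F_n)\to\beta\text{ uniformly}.
\]
Here $\beta\in\ell^2$, and $\mu$ is carried by the compact set $\{0\}\cup\{\beta_j\}$. Fix $z\in i\R$. By \eqref{e:lip}, $\Psi_{F_n}(z)\to\Psi_{\mu,\beta}(z)$.

Next, $\sup_n|\Psi_{F_n}(z)-\Psi_{F_n^{(M)}}(z)|\to0$ as $M\to\infty$. For the integral term, this follows from \eqref{e:tail} and the resolvent identity, because $\int(r_z+r_z^2)d\mu_F=\ip{F,(r_z(A_F)+r_z(A_F)^2)F}$. For the series, it follows from \eqref{e:tail}, \eqref{e:lip} and Weyl's inequality $\|\lambda(F)-\lambda(G)\|_\infty\le\|A_{F-G}\|_{\rm op}$.

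For fixed $M$ we have $\theta(F_n^{(M)})\le K\theta(F_n)\to0$. Apply Lemma \ref{l:ode} to $F_n^{(M)}$, and let $n\to\infty$ and then $M\to\infty$. We find that the characteristic function of $Z$ satisfies
\begin{equation}\label{e:limit}
\phi_Z'(t)=i\Psi_{\mu,\beta}(it)\phi_Z(t).
\end{equation}

\medskip\noindent\underline{Step 3: equivalence of {\bf (i)} and {\bf (iii)}.}
Under {\bf (iii)}, equations \eqref{e:limit} and \eqref{e:target} coincide. Every limit point $Z$ then has the law of $F_\infty$, which gives {\bf (i)}.

Under {\bf (i)}, Steps 1 and 2 apply. Since $\phi_\infty$ never vanishes, $\Psi_{\mu,\beta}=\Psi_{F_\infty}$ on $i\R$. Both functions extend meromorphically to $\mathbb C$. For real $x\ne0$, the principal part of $\Psi_{\mu,\beta}$ at $z_0=1/(2x)$ is
\[
\frac{\mu(\{x\})}{16x^3(z-z_0)^2}-\frac{\#\{j:\beta_j=x\}}{2(z-z_0)},
\]
and $\Psi_{\mu,\beta}'(0)=\mu(\R)$. Thus $\Psi_{\mu,\beta}$ determines $\mu$ and $\beta$. Every limit point $(\mu,\beta)$ equals $(\mu_{F_\infty},\lambda(F_\infty))$, and {\bf (iii)} follows.

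Now let $F_\infty\in C_2$, and assume relations 2 and 3 together with convergence of the variances. In Step 2 we then have $\mu(\R)=2\sum\beta_j^2$. Integrating \eqref{e:limit},
\[
0\ge\frac{\log|\phi_Z(t)|}{t^2}=-\frac12\int\frac{\mu(dx)}{1+4t^2x^2}+\sum_j\Big(\beta_j^2-\frac{\log(1+4t^2\beta_j^2)}{4t^2}\Big).
\]
Letting $t\to\infty$ gives $\mu(\{0\})\ge2\sum\beta_j^2=\mu(\R)$. Hence $\mu=\|F_\infty\|^2\delta_0=\mu_{F_\infty}$, and relation 1 holds.

\medskip\noindent\underline{Step 4: total variation.}
Clearly {\bf (ii)} implies {\bf (i)}. Assume {\bf (i)} and {\bf (iii)}. It suffices to prove {\bf (ii)} along a subsequence of any given subsequence.

Since $\|F_n\|\to\|F_\infty\|>0$, \eqref{e:tail} allows us to apply Lemma \ref{l:extract} with $d_0=1$. Put $Y_n=\ip{V_n,F_n}+2A_{F_n}V_n$. Then $E[Y_nV_n^{\dm(d-1)}]=\ip{F_n,V_n^{\dm d}}$, so $\|Y_n\|$ stays away from $0$. We may assume that $EY_n\to a$ and ${\rm Var}(Y_n)\to b$, with $(a,b)\ne(0,0)$.

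Define $Y_{n,M}$ in the same way from $F_n^{(M)}$. By \eqref{e:tail}, both $\|Y_n-Y_{n,M}\|$ and $E|\partial_{V_n}(F_n-F_n^{(M)})|$ tend to $0$ as $M\to\infty$, uniformly in $n$. For fixed $M$, \eqref{e:gauss} and \eqref{e:two} give
\[
\|\partial_{V_n}F_n^{(M)}-Y_{n,M}\|\to0,\qquad\theta_2(Y_{n,M}-EY_{n,M})\le\theta(F_n^{(M)})\to0 .
\]
By Lemma \ref{l:gauss}, $\partial_{V_n}F_n$ therefore converges in law to $\mathcal N(a,b)$. This law may be degenerate, but it has no atom at $0$. Since $E\|DL^{-1}V_n\|_\HH^2\le1$,
\[
\PP(\|DF_n\|_\HH\le\eta)\le\PP(|\partial_{V_n}F_n|\le\sqrt\eta)+\eta .
\]
Hence $\lim_{\eta\to0}\limsup_n\PP(\|DF_n\|_\HH\le\eta)=0$.

Let $\xi$ be an independent standard Gaussian variable. The sequence $(F_n)$ is bounded in $\D^{2,2}$, so Lemma \ref{l:smooth} gives $\lim_{\eps\to0}\limsup_n\TV(F_n,F_n+\eps\xi)=0$. For fixed $\eps$, $\TV(F_n+\eps\xi,F_\infty+\eps\xi)\to0$ by Scheff\'e's lemma. Finally, $\TV(F_\infty+\eps\xi,F_\infty)\to0$ as $\eps\to0$, because $F_\infty$ has a density. This proves {\bf (ii)}.
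\end{proof}

\subsection{Rates of convergence}

We measure the defect in {\bf (iii)} by
\[
\Delta(F)=d_{\rm BL}(\mu_F,\mu_{F_\infty})+\sup_j|\lambda_j(F)-\lambda_j(F_\infty)|+\theta(F).
\]
If $F$ lies in a single chaos and $F_\infty\in C_2$, the first term is just $|E[F^2]-E[F_\infty^2]|$.

\begin{thm}\label{t:rate}
Let $M\ge2$ and $F\in\cP_M$.
\begin{enumerate}
\item[\rm(A)] For all $t$, $|Ee^{itF}-Ee^{itF_\infty}|\le K(1+|t|)^{M+3}\Delta(F)$, where $K$ depends only on $M$ and $\|F_\infty\|$.
\item[\rm(B)] If $F_\infty$ has infinite rank, or rank at least $20(M+7)$, then
\[
\TV(F,F_\infty)\le K\Delta(F),
\]
where $K$ depends only on $M$ and $F_\infty$.
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $\Delta:=\Delta(F)\le1$, so that $\|F\|^2\le\|F_\infty\|^2+1$. Put $\psi(t)=Ee^{itF}-\phi_\infty(t)$. By Lemma \ref{l:ode}, \eqref{e:lip} and \eqref{e:target},
\begin{equation}\label{e:psi}
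\psi'(t)=i\Psi_{F_\infty}(it)\psi(t)+ie(t),\qquad\text{hence}\qquad\psi(t)=i\int_0^t\frac{\phi_\infty(t)}{\phi_\infty(s)}e(s)\,ds .
\end{equation}
Here $e(t)=E[\widetilde R_te^{itF}]$, where $\widetilde R_t=R_{it}+\Psi_F(it)-\Psi_{F_\infty}(it)$ satisfies $\|\widetilde R_t\|\le K\Delta(1+|t|)^{M+2}$. By \eqref{e:mod}, the ratio in the integral has modulus at most $1$. This proves (A).

For (B), let $k=20(M+7)$ and let $2c$ be the $k$th largest of the $|\alpha_j|$. By (A) we may assume $\Delta>0$, and by enlarging $K$ we may assume $\Delta\le c$. Lemma \ref{l:decay} then applies to both $F$ and $F_\infty$. It gives $|e(t)|\le K\Delta(1+|t|)^{-5}$ for $|t|\le\Delta^{-5}$.

Keeping six factors with $\alpha_j\ne0$ in \eqref{e:mod}, we get $|\phi_\infty(t)/\phi_\infty(s)|\le K(1+|s|)^3(1+|t|)^{-3}$ for $|s|\le|t|$. Also $|\Psi_{F_\infty}(it)|\le K|t|$. Thus \eqref{e:psi} yields
\[
|\psi(t)|+|\psi'(t)|\le K\Delta(1+|t|)^{-2},\qquad|t|\le\Delta^{-5}.
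\]
Let $\xi$ be independent of $(F,F_\infty)$, with density proportional to $x^{-4}\sin^4(x/4)$. It is integrable, and its characteristic function $\phi_\xi$ is supported in $[-1,1]$. Put $\eps=\Delta^5$. The difference $g$ between the densities of $F+\eps\xi$ and $F_\infty+\eps\xi$ has Fourier transform $\psi(t)\phi_\xi(\eps t)$. By the Cauchy--Schwarz inequality and Plancherel's identity,
\[
\|g\|_{L^1(\R)}\le\sqrt\pi\,\big\|(1+x^2)^{1/2}g\big\|_{L^2(\R)}\le K\Delta .
\]
Finally, Lemmas \ref{l:smooth} and \ref{l:decay}, with $\eta=\Delta$, give $\TV(G,G+\eps\xi)\le K\Delta$ for $G=F$ and for $G=F_\infty$.
\end{proof}

\begin{rmk}
The exponent $1$ of $\Delta(F)$ is optimal. For $F=(1+\eps)F_\infty$ one has $\Delta(F)=O(\eps)$, whereas $|\phi_\infty((1+\eps)t)-\phi_\infty(t)|$ is of exact order $\eps$ for any fixed $t\ne0$.
\end{rmk}

\section{Examples and counterexamples}\label{s:ex}

\subsection{Finitely many eigenvalues}

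Let $f\in\HH^{\odot q}$ and $r,s\ge1$ with $r+s<q$. We view $f$ as a trilinear form on $\HH^{\otimes r}\times\HH^{\otimes(q-r-s)}\times\HH^{\otimes s}$. The (unsymmetrized) double contraction $g=f\otimes_rf\otimes_sf$ is the tensor defined by
\[
g(x,y,w)=f(f\otimes_{q-r}x,\ y,\ f\otimes_{q-s}w),\qquad x\in\HH^{\otimes(q-r)},\ y\in\HH^{\otimes(q-r-s)},\ w\in\HH^{\otimes(q-s)}.
\]

\begin{lemma}\label{l:double}
Let $F_n=\sum_qI_q(f_{n,q})$ satisfy \eqref{B}. Then $\theta(F_n)\to0$ if and only if
\begin{equation}\label{e:double}
\sum_{q\ge3}\ \sum_{r,s\ge1,\ r+s<q}\|f_{n,q}\otimes_rf_{n,q}\otimes_sf_{n,q}\|^2\to0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\iota$ be the supremum of the trilinear form $f$ over unit vectors. We claim that $\iota^3\le\|g\|\le\iota\|f\|^2$. The upper bound follows by summing $\|g(x,\cdot,w)\|^2\le\iota^2\|f\otimes_{q-r}x\|^2\|f\otimes_{q-s}w\|^2$ over orthonormal bases.

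For the lower bound, take unit vectors $a,y,b$ and put $a'=f(\cdot,y,b)$, $b'=f(a',y,\cdot)$. Then $\|a'\|\ge|f(a,y,b)|$ and $\|b'\|\ge f(a',y,b)=\|a'\|^2$. Therefore
\[
\|g\|\,\|a'\|\ge g(y\otimes b,\,y,\,a'\otimes y)=f(a',y,b')=\|b'\|^2\ge\|a'\|^4,
\]
which proves the claim.

Up to constants depending on $q$, $\theta(I_q(f))$ is the maximum of $\iota$ over the pairs $(r,s)$. By \eqref{e:tail}, $\theta(F_n)\to0$ if and only if $\theta(J_qF_n)\to0$ for each $q$. The series in \eqref{e:double} is dominated, since $\|f_{n,q}\|^2\le K/q!$, and the lemma follows.
\end{proof}

\begin{coro}\label{c:finite}
Let $F_\infty\in C_2$ have finite rank, with distinct non-zero eigenvalues $\alpha_1,\dots,\alpha_k$ of multiplicities $m_1,\dots,m_k$. Let $P(x)=x\prod_i(x-\alpha_i)$, and let $(F_n)$ be as in Theorem \ref{t:main}. Then $F_n\to F_\infty$ in law, or in total variation, if and only if
\begin{description}
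\item[(a)] $E[F_n^2]\to2\sum_im_i\alpha_i^2$, and ${\rm Tr}\,A_{F_n}^r\to\sum_im_i\alpha_i^r$ for $3\le r\le k+2$;
\item[(b)] $\|A_{F_n}P(A_{F_n})\|^2_{\rm HS}\to0$;
\item[(c)] relation \eqref{e:double} holds.
\end{description}
\end{coro}

\begin{proof}
Either side implies \eqref{B}. If $\lambda(F_n)\to\beta$ uniformly, the bound on $\sum_j\lambda_j(F_n)^2$ gives ${\rm Tr}\,A_{F_n}^r\to\sum_j\beta_j^r$ for all $r\ge3$. Necessity thus follows from Theorem \ref{t:main} and Lemma \ref{l:double}.

Conversely, let $\beta$ be a limit point of $\lambda(F_n)$. By {\bf (b)}, each $\beta_j$ is a root of $P$. By {\bf (a)} and the invertibility of the matrix $(\alpha_i^r)_{1\le i\le k,\,3\le r\le k+2}$, each $\alpha_i$ occurs exactly $m_i$ times. So $\beta=\lambda(F_\infty)$, and Theorem \ref{t:main} applies.
\end{proof}

\begin{ex}\label{ex:cond}
We show that, for every target in Theorem \ref{t:old}, the condition $\|\mathcal R_n\|\to0$ fails to be necessary on $\cP_4$. Let the $N_j$ and $\xi_i$ be independent standard Gaussian elements of $C_1$, and let $a^2+b^2=1$ with $ab\neq0$. Put
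\[
Y_n=\frac1{\sqrt{2n}}\sum_{i\le n}(\xi_i^2-1),\qquad Z_n=aN_1+bY_n,\qquad Z_n'=-bN_1+aY_n .
\]
Then $F_n=\alpha_1(Z_n^2-1)+\sum_{j\ge2}\alpha_j(N_j^2-1)$ converges in law to $F_\infty$.

Define $\mathcal GU=\frac12(\partial_UF_n-E\partial_UF_n)$ and $P_0(x)=P(x)/x$, so that $\mathcal R_n=P_0(\mathcal G)F_n$. For $j\ge2$ we have $\mathcal G(N_j^2-1)=\alpha_j(N_j^2-1)$. Up to errors vanishing in $L^2$, we have $\|DY_n\|_\HH^2=2$, and $N_1^2-1$, $N_1Y_n$, $Y_n^2-1$ lie in $C_2$, $C_3$, $C_4$ respectively. With $\gamma=(1+b^2)/3$, this gives
\[
\mathcal G(Z_n^2-1)=\alpha_1\Big(Z_n^2-1-\frac{ab}3Z_nZ_n'\Big)+o(1),\qquad\mathcal G(Z_nZ_n')=\gamma\alpha_1Z_nZ_n'+o(1).
\]
Consequently
\[
\mathcal R_n=\frac{\alpha_1ab\,P_0(\gamma\alpha_1)}{3(1-\gamma)}\,Z_nZ_n'+o(1).
\]
Since $\|Z_nZ_n'\|\to1$, this tends to $0$ for at most finitely many values of $b$.
\end{ex}

\subsection{Beyond minimal type}

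Call a map $\Phi$ from the centered elements of $\D^\infty$ to a real vector space \emph{polynomial} if, for some $d$, its restriction to every finite-dimensional subspace is a polynomial map of degree at most $d$. No continuity is required. This covers any finite list of expressions built from products, expectations and the operators $D$, $\delta$, $L^{-1}$, $J_q$. It covers in particular cumulants, contractions, the $\Gamma_r$, and the quantities in Corollary \ref{c:finite} when they are restricted to a space on which they are defined.

\begin{thm}\label{t:no}
Let $F_\infty$ be any non-zero element of $C_1\oplus C_2$.
\begin{enumerate}
\item[\rm(A)] For every $\eps>0$ there is $F\in\D^\infty$ with the law of $F_\infty$ such that $\theta(F)>0$ and $\limsup_m(E\|D^mF\|_{\HH^{\otimes m}}^2)^{1/m}\le4\eps^2$.
\item[\rm(B)] If a polynomial map $\Phi$ vanishes at every $F\in\D^\infty$ having the law of $F_\infty$, then it also vanishes at some centered $F\in\D^\infty$ having a different law.
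\end{enumerate}
\end{thm}

Taking constant sequences, (A) shows that Theorem \ref{t:main} fails at every positive type. Likewise, (B) shows that no condition of the form $\Phi(F_n)\to0$ characterizes convergence to $F_\infty$ on all of $\D^\infty$. The proof of (B) uses the classical fact that a non-Gaussian vector can have any finite number of Gaussian projections; see e.g.\ \cite{HT}.

\begin{proof}
Realize the law of $F_\infty$ as $h(N_1)+G$. Here $h$ is a polynomial of degree $1$ or $2$ with $Eh(N_1)=0$, the variables $N_1,N_2,N_3\in C_1$ are independent standard Gaussian, and $G\in\cP_2$ is independent of them.

(A) The variable $Z=N_1\cos(\eps N_3)+N_2\sin(\eps N_3)$ is standard Gaussian and independent of $G$. So $F=h(Z)+G$ has the right law. Now $h(Z)$ is a finite sum of terms $Q(N_1,N_2)e^{ij\eps N_3}$, with $|j|\le2$ and $Q$ of degree at most $2$. Hence $E\|D^mF\|_{\HH^{\otimes m}}^2\le Km^4(2\eps)^{2m}$ for $m\ge3$. Since $F\notin\cP_2$, we have $\theta(F)>0$.

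(B) Let $\Phi$ have degree at most $d$, and fix an even integer $m>\max(2,2d)$. Let $\rho$ be a non-zero smooth function supported in $[1,2]$, with $0\le\rho\le1/2$. Write $(N_1,N_2)=R(\cos\Theta,\sin\Theta)$, and define an angle $\Theta'$ by
\[
\Theta'-m^{-1}\rho(R)\cos(m\Theta')=\Theta\pmod{2\pi}.
\]
Then $R(\cos\Theta',\sin\Theta')$ is a smooth function of $(N_1,N_2)$, equal to the identity outside an annulus. Given $R$, the density of $\Theta'$ is $(1+\rho(R)\sin m\vartheta)/(2\pi)$. So $Z_s=R\cos(\Theta'-s)$ belongs to $\D^\infty$ and satisfies, for every measurable $g$ of polynomial growth,
\[
Eg(Z_s)-Eg(N_1)=\frac{\sin ms}{2\pi}\,E\Big[\rho(R)\int_0^{2\pi}g(R\cos\vartheta)\cos(m\vartheta)\,d\vartheta\Big].
\]
Thus $Z_s$ is standard Gaussian when $\sin ms=0$. For all $s$, its moments of order less than $m$ are those of $N_1$, and its $m$th moment differs from that of $N_1$ by $2^{-m}\sin(ms)E[\rho(R)R^m]$.

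Put $F_s=h(Z_s)+G$. It is centered for every $s$, and it is a trigonometric polynomial in $s$ of degree at most $2$ with coefficients in $\D^\infty$. Therefore $\Phi(F_s)$ is a trigonometric polynomial of degree at most $2d$. It vanishes at the $2m>4d$ zeros of $\sin ms$ in $[0,2\pi)$, so it vanishes identically. But when $\sin ms\ne0$, the moments of order $m/\deg h$ of $F_s$ and $F_\infty$ differ.
\end{proof}

\section{Appendix}

The first lemma is a version of an argument of Nourdin and Poly \cite{NPtv}.

\begin{lemma}\label{l:smooth}
Let $G\in\D^\infty$, and let $\xi$ be integrable and independent of $G$. For all $\eps,\eta>0$,
\[
\TV(G,G+\eps\xi)\le\PP(\|DG\|_\HH\le\eta)+\eta+K\eps\eta^{-3}E|\xi|\,\|G\|_{\D^{2,2}},
\]
where $K$ is universal.
\end{lemma}

\begin{proof}
Let $g:\R\to[0,1]$ be continuous and $y\in\R$. Put $\psi(x)=\int_x^{x+y}g$, so that $|\psi|\le|y|$ and $|\psi'|\le1$. With $S=\|DG\|_\HH^2$, integration by parts gives
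\[
E[g(G+y)-g(G)]=E\Big[\psi'(G)\frac{\eta^3}{S+\eta^3}\Big]+E\Big[\psi(G)\,\delta\Big(\frac{DG}{S+\eta^3}\Big)\Big].
\]
The first term is at most $\PP(S\le\eta^2)+\eta$ in modulus. The divergence equals
\[
-\frac{LG}{S+\eta^3}+\frac{2\ip{D^2G,DG\otimes DG}_{\HH^{\otimes2}}}{(S+\eta^3)^2},
\]
which is bounded by $\eta^{-3}(|LG|+2\|D^2G\|_{\HH^{\otimes2}})$. It remains to average over $y=\eps\xi$ and take the supremum over $g$.
\end{proof}

\begin{lemma}\label{l:decay}
Let $F\in\cP_M$ satisfy $\|F\|\le\Lambda$ and $\theta(F)\le\Delta$, where $0<\Delta\le1$. Suppose that $A_F$ has at least $k$ eigenvalues of modulus at least $c>0$. Then
\begin{align}
\PP(\|DF\|_\HH\le\eta)&\le K\eta^{k/2},&&\Delta\le\eta\le1,\label{e:small}\\
|E[Re^{itF}]|&\le K\|R\|(1+|t|)^{-k/20},&&|t|\le\Delta^{-5},\label{e:decay}
\end{align}
for every complex polynomial $R$ of degree at most $M^2$. The constant depends only on $M,\Lambda,k,c$.
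\end{lemma}

\begin{proof}
Let $U=(U_1,\dots,U_k)$ be corresponding orthonormal eigenvectors, and let $V$ be a unit vector in their span. By \eqref{e:two}, $\theta_2(V)\le K\Delta$. By \eqref{e:VV}, $Y=1-\partial_VV$ satisfies $\|Y\|\le K\Delta$. For a polynomial $G$ and $s>0$, \eqref{e:ibp} gives
\[
E[Ge^{isV}]=E\Big[\Big(YG+\frac{VG-\partial_VG}{is}\Big)e^{isV}\Big].
\]
Iterating $k+1$ times from $G=1$, we get $|Ee^{isV}|\le K(\Delta+1/s)^{k+1}$. Hence $|Ee^{i\zeta\cdot U}|\le K(1+|\zeta|)^{-k-1}$ for $\zeta\in\R^k$ with $|\zeta|\le1/\Delta$.

Choose a non-negative Schwartz function on $\R^k$ that is at least $1$ on the unit ball and whose Fourier transform is supported in the unit ball. Evaluating it at $(U-a)/\tau$ and using Fourier inversion gives
\begin{equation}\label{e:esseen}
\sup_{a\in\R^k}\PP(|U-a|\le\tau)\le K\tau^k,\qquad\tau\ge\Delta .
\end{equation}

By \eqref{e:gauss} and \eqref{e:two}, $\partial_{U_j}F=c_j+\ell_jU_j+Y_j$, with $c_j$ constant, $|\ell_j|\ge2c$ and $\|Y_j\|\le K\Delta$. Let $\Delta\le\eta\le1$. By Markov's inequality for $k$th moments, outside an event of probability at most $K\eta^{k/2}$ we have $\|DL^{-1}U_j\|_\HH\le\eta^{-1/2}$ and $|Y_j|\le\eta^{1/2}$ for all $j$. Outside this event, $\|DF\|_\HH\le\eta$ forces $|c_j+\ell_jU_j|\le2\eta^{1/2}$ for all $j$. Thus \eqref{e:small} follows from \eqref{e:esseen}.

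For \eqref{e:decay}, we may assume $|t|\ge1$. Put $\eta=|t|^{-1/5}\ge\Delta$ and $S=\|DF\|_\HH^2$. Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. By \eqref{e:small},
\[
E\big|R\,(1-\chi(S/\eta^2))\big|\le K\|R\|\eta^{k/4}=K\|R\|\,|t|^{-k/20}.
\]
For the other part, set $\mathcal IG=\delta(G\,DF/S)$ and integrate by parts $k$ times:
\[
(it)^kE\big[R\chi(S/\eta^2)e^{itF}\big]=E\big[e^{itF}\,\mathcal I^k\big(R\chi(S/\eta^2)\big)\big].
\]
We have $\mathcal IG=-G\,LF/S-\ip{DG,DF}_\HH/S+G\ip{DS,DF}_\HH/S^2$. By induction, $\mathcal I^k(R\chi(S/\eta^2))$ is a finite sum of terms $Q\,S^{-p}\eta^{-2p'}\chi^{(p')}(S/\eta^2)$, where $p+p'\le2k$ and $Q$ is a polynomial with $\|Q\|\le K\|R\|$. These terms vanish unless $S\ge\eta^2/2$. Hence
\[
\big|E[R\chi(S/\eta^2)e^{itF}]\big|\le K\|R\|(|t|\eta^4)^{-k}=K\|R\|\,|t|^{-k/5},
\]
and \eqref{e:decay} follows.
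\end{proof}

\end{document}
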